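\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\no}[1]{\lVert #1\rVert_{\mathrm o}}
\newcommand{\ns}[1]{\lVert #1\rVert_{\mathrm s}}
\newcommand{\bU}{\bar U}
\newcommand{\bu}{\bar u_1}
\newcommand{\br}{\bar\rho}
\newcommand{\bt}{\bar\theta}
\newcommand{\bF}{\bar{\mathsf F}}
\newcommand{\sA}{\mathsf A}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Xl}{X_{\mathrm{lo}}}
\newcommand{\Xh}{X_{\mathrm{hi}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
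\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
{\Large\bfseries Uniform Stability and Optimal Decay of Planar Shock Waves\\[4pt]
for the Navier--Stokes--Fourier Equations in $\R^2$ and $\R^3$}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Huang and Xu proved that weak planar shocks of the Navier--Stokes--Fourier equations in $\R^3$ are stable under perturbations small in $H^3\cap\dot H^{-1}$, with decay rate $t^{-1/4}$. We remove the low-frequency hypothesis and find the optimal rates, in $\R^d$ with $d=2,3$. Smallness in $H^2$ alone, with a threshold independent of the shock strength, gives a global solution that converges in $H^2$ to the profile bent along a front $x_1=X(t,x_\perp)$. If the perturbation also lies in $L^p$, $1\le p<2$, or in $\dot H^{-\sigma}$, $0<\sigma\le1$, with any norm, the convergence takes place at the rate of the heat equation, which is $t^{-d/4}$ for integrable data. When that rate is faster than $t^{-1/4}$, the distance to the flat profile decays too, more slowly by a factor $t^{1/4}$. Neither rate can be improved. In $\R^3$ the front always returns to its initial position. In $\R^2$ it is unbounded for generic small $H^2$ data, and the solution converges to no translate of the profile. With constants depending on the shock, the results extend to every spectrally stable profile.
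\end{abstract}

\section{Introduction}

Let $d\in\{2,3\}$. A viscous, heat-conducting ideal gas filling $\R^d$ obeys
\begin{equation}\label{nsf}
\left\{\begin{aligned}
&\rho_t+\diver(\rho u)=0,\\
&(\rho u)_t+\diver(\rho u\otimes u)+\nabla p=\cL u,\\
&E_t+\diver((E+p)u)=\diver\{S(u)u+\kappa\nabla\theta\}.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $\theta$, and
\[
p=\rho\theta,\quad E=\rho\bigl(c_v\theta+\tfrac12|u|^2\bigr),\quad
S(u)=\mu(\nabla u+\nabla u^T)+\lambda(\diver u)I,\quad \cL u=\diver S(u).
\]
The coefficients are constants with $\mu,\kappa,c_v>0$ and $2\mu+d\lambda\ge0$. We put $\gamma=1+1/c_v$, $\nu=2\mu+\lambda$ and $U=(\rho,\rho u,E)$. We ask whether a planar shock withstands perturbations with no localization beyond $L^2$, and exactly how fast localized perturbations decay.

On the line, the stability of weak viscous shocks was first proved for perturbations of zero mass, by Matsumura--Nishihara \cite{mn}, Kawashima--Matsumura \cite{km} and Goodman \cite{go}. General masses were treated in \cite{liu,sx,mz}. The method of $a$-contraction with shifts \cite{kv,kvw} later removed the need for integrable data.

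In several dimensions, Goodman \cite{go2} studied scalar fronts by means of a shift depending on the transverse variables. For systems, Zumbrun \cite{z} and Nguyen \cite{ng} showed that an Evans function condition implies stability under small $L^1\cap H^s$ perturbations, with $L^2$ rate $t^{-(d-1)/4}$. The condition was verified for weak shocks with Laplacian viscosity in \cite{fs}, and numerically for monatomic and diatomic gases in \cite{hlz}. Wang--Wang \cite{ww} proved unconditional $H^2$ stability of weak barotropic shocks on $\R\times\mathbb T^2$.

Two recent papers are closest to this one. Huang--Xu \cite{hx} proved that weak shocks of \eqref{nsf} in $\R^3$ are stable under perturbations small in $H^3\cap\dot H^{-1}$, uniformly in the strength, with rate $t^{-1/4}$; the regularity was lowered to $H^2\cap\dot H^{-1}$ in \cite{yw}. For the barotropic system in $\R^3$, Li--Li--Li--Yang \cite{llly} assumed only smallness in $H^2$. Their threshold depends on the shock, and they obtain convergence in $L^\infty$ without a rate.

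We work in the frame of the shock. Thus $\bU(x_1)$ is a steady solution joining $U_-$ at $-\infty$ to $U_+$ at $+\infty$, with $\bar u=\bu e_1$, constant mass flux $j_0=\br\bu<0$, and
\[
\lambda_+(U_+)<0<\lambda_+(U_-),\qquad \lambda_+=u_1+\sqrt{\gamma\theta}.
\]
The pairs $(\rho_\pm,\theta_\pm)$ lie in a fixed compact set $K\subset(0,\infty)^2$, the strength is $\delta=\rho_--\rho_+$, and $\bu(0)=(u_{1,-}+u_{1,+})/2$. Given a front $X(t,x_\perp)$, put
\[
w=U-\bU(x_1-X),\qquad \cE_m=\norm w_{H^m(\R^d)}+\delta^{3/4}\norm X_{\dot H^{1/2}(\R^{d-1})}.
\]
We write $Y_\sigma$ for either of the spaces
\[
\dot H^{-\sigma}(\R^d),\quad0<\sigma\le1,\qquad\text{or}\qquad
L^p(\R^d),\quad1\le p<2,\quad\sigma=d\bigl(\tfrac1p-\tfrac12\bigr).
\]
The main result is the following.

\begin{theorem}\label{main}
There are $\delta_0,\varepsilon_0,C>0$, determined by $(\mu,\lambda,\kappa,c_v)$ and $K$, with the following property. Let $0<\delta\le\delta_0$, $m\in\{2,3\}$, $f_0\in H^m(\R^d)$ and $\norm{f_0}_{H^2}\le\varepsilon_0$. Then \eqref{nsf} has a unique global strong solution with $U(0)=\bU+f_0$. There is a front $X\in C^1([0,\infty);H^\infty(\R^{d-1}))$ with $X(0)=0$ such that
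\begin{equation}\label{global}
\sup_{t\ge0}\cE_m^2+\int_0^\infty\bigl\{\norm{\nabla w}_{H^{m-1}}^2+\delta\norm{X_t}_2^2+\delta^2\norm{\nabla_\perp X}_2^2\bigr\}\,dt\le C\norm{f_0}_{H^m}^2,
\end{equation}
and $\cE_m(t)\to0$ as $t\to\infty$. If $d=3$, then $\norm X_\infty+\norm{U-\bU}_\infty\le C\cE_2$.

If moreover $A=\norm{f_0}_{H^m}+\norm{f_0}_{Y_\sigma}$ is finite, then, with $C_\sigma$ independent of $\delta$,
\begin{align}
\cE_m(t)&\le C_\sigma A(1+t)^{-\sigma/2},\label{rate1}\\
\norm{U(t)-\bU}_{H^m}&\le C_\sigma A(1+\delta^2t)^{1/4}(1+t)^{-\sigma/2}\qquad\text{if }\sigma>\tfrac12.\label{rate2}
\end{align}
\end{theorem}

Both rates are optimal, and in the plane the front cannot be dispensed with.

\begin{theorem}\label{sharp}
Fix a shock as in Theorem \ref{main}.

\emph{(i)} For each space $Y_\sigma$ and each positive function $r(t)\to0$ there are data $f_0$, arbitrarily small in $H^3\cap Y_\sigma$, for which
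\[
\limsup_{t\to\infty}\frac{\norm{\rho u_1-j_0}_2}{r(t)\,t^{-\sigma/2}}
=\limsup_{t\to\infty}\frac{\norm{U-\bU}_2}{r(t)\,t^{1/4-\sigma/2}}=\infty .
\]

\emph{(ii)} Let $d=2$. For every $f_0$ in a residual subset of the ball $\norm{f_0}_{H^2}<\varepsilon_0$, the function $X(t,0)$ is unbounded, and $U(t_n)$ converges locally uniformly to one of the constant states $U_\pm$ along some sequence $t_n\to\infty$.
\end{theorem}

Let $L$ be the linearization of \eqref{nsf} at $\bU$, and $L_\eta$ the operator on $L^2(\R)$ obtained by replacing $\nabla_\perp$ with $i\eta$. We call a profile \emph{spectrally stable} if no $L_\eta$ has an eigenvalue $\tau$ with $\re\tau\ge0$ and $(\tau,\eta)\ne(0,0)$.

\begin{theorem}\label{large}
Theorems \ref{main} and \ref{sharp} hold for every spectrally stable profile of any amplitude, with $\delta$ replaced by $1$ and constants depending on the profile. Conversely, if \eqref{global} holds for all small data, the profile is spectrally stable.
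\end{theorem}

\begin{remark}
For $d=m=3$ and $Y_\sigma=\dot H^{-1}$, \eqref{rate2} gives the rate $t^{-1/4}$ of \cite{hx}, with no smallness in $\dot H^{-1}$ or $H^3$. For $Y_\sigma=L^1$ it gives the rate $t^{-(d-1)/4}$ of \cite{z,ng}. Theorem \ref{sharp} shows that these exponents are sharp. By \eqref{rate1} they come from the front alone, since $w$ decays like $t^{-1/2}$ and $t^{-d/4}$ respectively. No other choice of front does better, because $\rho u_1-j_0$ is a component of $w$ for every $X$. For $\sigma<1/2$ the $L^2$ distance to $\bU$ can be unbounded. We do not treat $\sigma=1/2$ in \eqref{rate2}, and we do not decide which large shocks are spectrally stable.
\end{remark}

\noindent\textbf{Difficulties:}
\begin{itemize}
\item \textbf{No space-time $L^2$ bound.} The proof in \cite{hx} rests on $U-\bU\in L^2_tL^2_x$. For general $H^2$ data the analogous bound fails even for the heat equation.
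\item \textbf{Degeneration as $\delta\to0$.} Weak shocks are nearly characteristic, so bounds obtained from an Evans function by compactness are not uniform in $\delta$.
\item \textbf{Criticality in the plane.} For $d=2$ the quadratic terms are critical and the front is unbounded. Straightening the whole front would cost a power of $\delta$ in our estimates.
\end{itemize}

\noindent\textbf{Strategies:}
\begin{itemize}
\item \textbf{The front as an unknown.} As in \cite{llly}, and earlier \cite{go2,gmwz}, we adjoin an equation for $X$. As in \cite{llly}, we control the compression terms by a resolvent bound near the shock.
\item \textbf{A steeper weight.} We apply the entropy--curl multiplier of \cite{hx} to the adjoint equation. Its weight is given total variation of order one instead of $\delta$, in the spirit of \cite{go,kv}. This gains a factor $\delta^{-1}$ on transverse derivatives. A rank-one argument then gives a resolvent bound that is uniform on the scales $|\tau|\sim\delta^2$, $|\eta|\sim\delta^{3/2}$.
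\item \textbf{Two parts of the front.} In the plane only the frequencies $|\eta|\le\delta^2$ of $X$ enter the change of coordinates. The others translate the profile.
\item \textbf{Dyadic times and wave packets.} Decay follows by cutting the nonlinear terms into dyadic time intervals. The lower bounds come from entropy waves sent into the shock from far upstream.
\end{itemize}

\noindent\textbf{Notations:} We write $\norm\cdot_p$ for the $L^p$ norm, $\ip\cdot\cdot$ for the $L^2$ product, $x_\perp=(x_2,\dots,x_d)$, $\xi=(\xi_1,\eta)$ for the Fourier variable, and $\partial X=(X_t,\nabla_\perp X)$. A prime on a function of $x_1$ is its derivative, and $[a]=a_+-a_-$. In Sections \ref{prelim}--\ref{decay} the constants $c,C>0$ do not depend on $\delta$.

Section \ref{prelim} sets up the perturbation system and Section \ref{energy} proves the linear and nonlinear estimates. Sections \ref{decay}, \ref{optimal} and \ref{amplitude} prove Theorems \ref{main}, \ref{sharp} and \ref{large}.

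\section{Preliminaries}\label{prelim}

The following heuristic explains the exponents and is not used in the proofs. A wave of unit energy and frequency $q\ll1$ moves the front by about $q^{-1/2}$ in $L^2$, so $\dot H^{1/2}$ is the natural space for $X$. The wave survives until time $q^{-2}$, which accounts for the factor $t^{1/4}$. Low-frequency functions in $\dot H^{1/2}(\R^{d-1})$ are bounded when $d=3$, but need not be when $d=2$.

\begin{lemma}\label{profile}
Let $b=|\bu'|=-\bu'$ and $\mathbf r=(-1/\bu,\,e_1,\,-\bt/(c_v\bu))$. For small $\delta$,
\begin{equation}\label{prof1}
\begin{gathered}
|\bU'|\le Cb\le C\delta^2e^{-c\delta|x_1|},\qquad |\bU^{(n+1)}|+|b^{(n)}|\le C_n\delta b\quad(n\ge1),\\
\norm{\bU'}_{L^2(\R)}^2\asymp\delta^3,\qquad \delta|\bU-U_\pm|\le Cb\quad(\pm x_1\ge0).
\end{gathered}
\end{equation}
Moreover
\begin{gather}
\lambda_+(\bU)=O(\delta),\qquad\lambda_+(\bU)'\le-b,\qquad(\br'/\br,\bar u',\bt')=-b(\mathbf r+O(\delta)),\label{prof2}\\
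\norm{b^{1/2}(h-h(0))}_2\le C\delta^{-1}\norm{b^{1/2}h'}_2\qquad(h\in H^1(\R)).\label{hardy}
\end{gather}
\end{lemma}

\begin{proof}
The first line of \eqref{prof1} with $n=1$, and \eqref{prof2}, are the standard estimates recorded in \cite[Lemma 2.1]{hx}. Higher $n$ follow by differentiating the autonomous profile system
\[
\nu\bu'=j_0(\bu-u_{1,-})+j_0\bt/\bu-p_-,\qquad
\kappa\bt'=j_0c_v(\bt-\theta_-)+p_-(\bu-u_{1,-})-\tfrac12j_0(\bu-u_{1,-})^2 .
\]
This system gives $c_v\nu\bu\bu'-\kappa\bt'=j_0(c_v+\frac12)(\bu-u_{1,-})(\bu-u_{1,+})$. The left side is comparable to $b$ by \eqref{prof2}, and the second line of \eqref{prof1} follows. Finally,
\[
\int_0^\infty b|h-h(0)|^2\le2\int_0^\infty(\bu-u_{1,+})|h-h(0)||h'|\le\frac C\delta\int_0^\infty b|h-h(0)||h'|,
\]
and likewise on the negative half-line.
\end{proof}

A strong $H^m$ solution is one with $U-\bU\in C_tH^m$, $\nabla(u-\bar u,\theta-\bt)\in L^2_tH^m$ and $\inf\rho,\inf\theta>0$ on compact time intervals. For $m=3$ it exists locally, and continues as long as the $H^3$ norm and these lower bounds are controlled \cite{ka,se}. The usual $L^2$ estimate for a difference in the variables $(\log\rho,u,\theta)$ shows that two strong $H^2$ solutions satisfy
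\begin{equation}\label{diff}
\sup_{[0,t_1]}\norm{U^1-U^2}_2\le C(t_1)\norm{U^1(0)-U^2(0)}_2,
\end{equation}
where $C(t_1)$ depends on their bounds in this class. Energy computations are justified by Friedrichs mollification. The operators $L$, $L_\eta$ and their adjoints generate strongly continuous semigroups on every $H^n$.

\step{1. The linearized operator.}
Write \eqref{nsf} as $U_t+\sum_j\partial_j\mathsf F_j=0$, where $\mathsf F_j=F_j(U)-\sum_kB_{jk}(U)\partial_kU$. Let $A_j$ and $T$ be the Jacobians at $\bU$ of $F_j$ and of $U\mapsto V=(\log\rho,u,\theta)$. With $Z=(\phi,\psi,\zeta)=Tf$ we have $Lf=-\sum_j\partial_j\cF_jf$, where
\[
\cF_jf=A_jf-\bigl(0,\ S(\psi)e_j,\ (S(\psi)\bar u+S(\bar u)\psi)_j+\kappa\partial_j\zeta\bigr).
\]
The matrices $\sA_j=TA_jT^{-1}$ are symmetrized by $\Sigma=\br\operatorname{diag}(1,\bt^{-1}I,c_v\bt^{-2})$, and
\[
\textstyle\sum_j\sA_j\partial_jZ=\bu\partial_1Z+(\diver\psi,\ \bt\nabla\phi+\nabla\zeta,\ c_v^{-1}\bt\diver\psi).
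\]
Define the parabolic part and the nonacoustic part of $Z$ by
\[
Z^p=(\psi,\zeta),\qquad Z^\flat=\Bigl(\phi+\frac{\psi_1}{\bu},\ \frac{\psi_\perp}{\sqrt{\bt}},\ \sqrt{c_v}\Bigl(\frac\zeta\bt+\frac{\psi_1}{c_v\bu}\Bigr)\Bigr).
\]
Thus $Z^\flat=0$ exactly when $Z=\psi_1\mathbf r$. Completing squares gives
\begin{equation}\label{flux}
\Sigma\sA_1Z\cdot Z=j_0\bigl\{|Z^\flat|^2+(\bt^{-1}-\gamma\bu^{-2})\psi_1^2\bigr\}\le-c|Z^\flat|^2+C\delta|Z^p|^2 .
\end{equation}
For $h=(h_\rho,\mathbf h,h_E)$ with $\mathbf h=(h_1,\dots,h_d)$, put
\[
Ph=\Sigma^{-1}T^{-T}h=\bigl(h_\rho+\bu h_1+(\bar E/\br)h_E,\ \bt(\mathbf h+\bar uh_E),\ \bt^2h_E\bigr).
\]
Then $PA_j^T=\sA_jP$, and integration by parts gives
\begin{equation}\label{adjoint}
\begin{gathered}
L^*h=\textstyle\sum_jA_j^T\partial_jh+T^T(0,\mathcal V,\kappa\Delta h_E),\\
\mathcal V=\cL\mathbf h+\bu\cL(h_Ee_1)+(\mu-\lambda)\bu'(0,\nabla_\perp h_E).
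\end{gathered}
\end{equation}
Let $\cP_\pm Z=\mp\sum_j\sA_j\partial_jZ+\br^{-1}(0,\cL\psi,c_v^{-1}\kappa\Delta\zeta)$. Then $TLT^{-1}Z$ and $PL^*P^{-1}Z$ differ from $\cP_+Z$ and $\cP_-Z$, respectively, by remainders $\cR=(\cR_\phi,\cR^p)$ such that
\begin{equation}\label{adm}
|\cR_\phi|\le C_0b|Z|,\qquad|\cR^p|\le C_0b(|Z|+|\nabla Z^p|).
\end{equation}

\step{2. Norms.}
Let $I_\delta$ multiply the transverse momentum components by $\delta^{1/2}$ and fix the others. The observation norm, the source norm and the dissipation are
\begin{gather*}
\no f=\norm{b^{1/2}f}_{H^{-2}},\qquad \ns R=\norm{b^{-1/2}I_\delta R}_2,\\
D(Z)^2=\norm{\nabla Z^p}_2^2+\norm{\nabla\phi}_{H^{-1}}^2+\norm{b^{1/2}Z}_2^2+\delta^{-1}\norm{b^{1/2}Z^\flat}_2^2 .
\end{gather*}
The dual norms are $\no g^*=\norm{b^{-1/2}g}_{H^2}$ and $\ns h^*=\norm{b^{1/2}I_\delta^{-1}h}_2\le CD(Ph)$. We write $L^2_{\mathrm s}$ for $L^2$ in time with values in the source space. Let $\chi$ be the Fourier projection onto $|\eta|\le\delta^{3/2}$, and let $\pi(f)=\norm{\bU'}_2^{-2}\int f\cdot\bU'\,dx_1$. By \eqref{prof1},
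\begin{equation}\label{pi}
\delta^{5/2}\norm{\chi\pi(f)}_2\le C\no f,\qquad\delta^{3/2}\norm{\chi\pi(f)}_2\le C\norm f_{H^{-1}} .
\end{equation}
Along the profile, $\bF_1$ is constant and $\bF_j=(0,(\bar p-\lambda\bu')e_j,0)$ for $j\ge2$. Hence
\begin{equation}\label{LX}
L(X\bU')=-\sum_{j\ge2}\partial_jX\,\bF_j'+\sum_{j\ge1,\,k\ge2}\partial_j\bigl(\partial_kX\,B_{jk}(\bU)\bU'\bigr).
\end{equation}
The first sum has only transverse momentum components. For $X=\chi X$ we therefore have
\begin{equation}\label{mode}
\no{X\bU'}\asymp\delta^{5/2}\norm X_2,\qquad\ns{X\bU'}\le C\delta^{1/2}\norm X_2,\qquad\ns{L(X\bU')}\le C\delta\norm{\nabla_\perp X}_2 .
\end{equation}

\step{3. The front and the perturbation system.}
Split $X=\chi X$ as $\Xl+\Xh$. If $d=3$, take $\Xl=X$. If $d=2$, let $\Xl$ be the part with $|\eta|\le\delta^2$. Define $v$ and $X$ by
\begin{equation}\label{shift}
v=U(t,x_1+\Xl,x_\perp)-\bU(x_1-\Xh),\qquad X_t=-\delta^2\chi\pi(v),\qquad X(0)=0 .
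\end{equation}
By Bernstein's inequality this is a globally Lipschitz ordinary differential equation in $\chi L^2(\R^{d-1})$, so $X$ exists as long as $U$ does. Note that $v(t,x)=w(t,x_1+\Xl,x_\perp)$.

Let a superscript $\sharp$ denote evaluation at $x_1-\Xh$. In the new coordinates $U$ and $\partial_kU$ become
\[
\bU^\sharp+v\qquad\text{and}\qquad(\mathbf 1_{k=1}-\partial_kX)(\bU')^\sharp+\partial_kv-\partial_k\Xl\,\partial_1v .
\]
Put $W_j=\mathsf F_j-\bF_j^\sharp$ and $\mathcal N_j=W_j-\cF_jv-\sum_{k\ge2}\partial_kX\,B_{jk}(\bU)\bU'$. Then \eqref{nsf} reads
\[
v_t-X_t(\bU')^\sharp-\sum_{j\ge2}\partial_jX(\bF_j')^\sharp+\sum_j\partial_jW_j=\partial_1\Bigl(\partial_t\Xl\,v+\sum_{j\ge2}\partial_j\Xl\,W_j\Bigr).
\]
In view of \eqref{LX}, the pair $(v,X)$ solves
\begin{equation}\label{lin}
(\partial_t-L)(v-X\bU')=\diver G+R,\qquad X_t=-\delta^2\chi\pi(v),\qquad X=\chi X,
\end{equation}
with $R=\partial_1\Gamma$ and
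\begin{equation}\label{G}
\begin{gathered}
G_j=-\mathcal N_j+\mathbf 1_{j=1}\Bigl\{X_t(\bU^\sharp-\bU)+\partial_t\Xl\,v+\sum_{k\ge2}\partial_k\Xl\,W_k\Bigr\},\\
\Gamma=\sum_{j\ge2}\partial_jX(\bF_j^\sharp-\bF_j).
\end{gathered}
\end{equation}
For any solution of the linear system \eqref{lin} we put
\[
\cE_0=\norm v_2+\delta^{3/4}\norm X_{\dot H^{1/2}},\qquad\cD_0=D(Tv)+\delta^{1/2}\norm{X_t}_2+\delta\norm{\nabla_\perp X}_2 .
\]

\section{Energy estimates}\label{energy}

The linear statements of this section, and their proofs, apply both on $\R^d$ and to complex functions of $x_1$ at a fixed frequency $\eta$. In the second case $\nabla_\perp$ means $i\eta$, also inside norms, and real parts are understood.

For $k,\epsilon>0$ let $\omega=\exp(\pm k\delta^{-1}\int_0^{x_1}b)$, so that $|\log\omega|\le Ck$. Let $Q_\pm$ be the symmetric bilinear form with
\[
Q_\pm(Z,Z)=\int\omega\,\Sigma Z\cdot Z\,dx\pm2\epsilon\ip{\bt^{-1}\psi}{(1-\Delta)^{-1}\nabla\phi}.
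\]
The cross term is a compensator of Kawashima type \cite{ka}. Its contribution to $Q_\pm(Y,Z)$ is at most
\begin{equation}\label{cross}
C\epsilon\norm Y_{H^{-1}}\bigl(\norm{\nabla\phi}_{H^{-1}}+\norm{\nabla Z^p}_2+\norm{bZ^p}_2\bigr).
\end{equation}
We always take $\epsilon$ small in terms of $k$, so that $Q_\pm(Z,Z)\asymp\norm Z_2^2$.

\begin{lemma}\label{basic}
\emph{(a)} With $c,C$ independent of $k$ and $\epsilon$,
\begin{multline}\label{model}
Q_\pm(\cP_\pm Z,Z)+c\int\omega\Bigl(|\nabla Z^p|^2+\frac k\delta b|Z^\flat|^2\Bigr)+\frac\epsilon2\norm{\nabla\phi}_{H^{-1}}^2\\
\le\pm\frac12\int\omega(\Sigma\sA_1)'Z\cdot Z+C(k+k^2+\delta^2)\int\omega b|Z^p|^2 .
\end{multline}
\emph{(b)} Given $C_0$, one can fix $k$, $K_0$ and $\epsilon$ so that, if $Y=\cP_\pm Z+\cR$ and \eqref{adm} holds,
\[
Q_\pm(Y,Z)+cD(Z)^2\le C\norm{b^{1/2}Z^p}_2^2,\qquad Q_\pm(Y-K_0bZ,Z)+cD(Z)^2\le0 .
\]
The same holds for sums over a finite family $(Z_\alpha)$ that satisfies \eqref{adm} as a whole.
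\end{lemma}

\begin{proof}
(a) In the weighted integral, the first-order part of $\cP_\pm$ contributes $\pm\frac12\int(\omega\Sigma\sA_1)'Z\cdot Z$. We apply \eqref{flux} to the term containing $\pm\omega'=k\delta^{-1}b\omega$. Since $\mu+\lambda\ge0$, the viscous part contributes at most
\[
-c\int\omega|\nabla Z^p|^2+C\int\omega(1+k/\delta)b|Z^p||\nabla Z^p|,
\]
and $(1+k/\delta)^2b\le C(\delta^2+k^2)$. With $y=\norm{\nabla Z^p}_2+\norm{bZ^p}_2$, the cross term contributes at most $-\epsilon\norm{\nabla\phi}_{H^{-1}}^2+C\epsilon y(y+\norm{\nabla\phi}_{H^{-1}})$. Young's inequality gives \eqref{model}.

(b) The remainder adds at most $\frac c2\int\omega|\nabla Z^p|^2+C\int\omega b|Z|^2$ to the weighted integral, with $C$ independent of $k$. Since $|Z|\le C(|Z^\flat|+|Z^p|)$ and $\delta\le1$, a large $k$ absorbs the terms in $Z^\flat$. Next choose $K_0$ to dominate the terms in $Z^p$. By \eqref{cross}, the cross terms of $\cR$ and $K_0bZ$ are at most $\frac\epsilon4\norm{\nabla\phi}_{H^{-1}}^2+C\epsilon(\norm{\nabla Z^p}_2^2+\norm{b^{1/2}Z}_2^2)$, which is absorbed for small $\epsilon$.
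\end{proof}

Fix the constants as in (b) and put $Q(f,g)=Q_+(Tf,Tg)$. Interpolating $b^{1/2}Z^p$ between $H^1$ and $H^{-2}$, we obtain
\begin{gather}
Q(Lf,f)+cD(Tf)^2\le C\no f^2,\qquad Q(Lf-K_0bf,f)+cD(Tf)^2\le0,\label{primal}\\
Q_-(PL^*h,Ph)+cD(Ph)^2\le C\norm{b^{1/2}h}_2^2 .\label{dual}
\end{gather}
We also have
\begin{equation}\label{pair}
|Q(\diver G+R,f)|\le C(\norm G_{H^1}+\ns R)D(Tf).
\end{equation}
For $G$, integrate by parts and use $|\omega'|\le Cb^{1/2}$ and $\norm{\nabla Z}_{H^{-1}}\le D(Z)$. For $R$, note that its transverse momentum pairs only with $\psi_\perp$, which is controlled by $Z^\flat$. The cross term is covered by \eqref{cross}.

The next lemma is the estimate of Huang--Xu \cite[Proposition 3.1]{hx} in adjoint form. The cancellations in Steps 1 and 2 are theirs. What is new is the steeper weight and the resulting factor $\delta^{-1/2}$.

\begin{lemma}\label{HX}
Put $\mathsf D(h)=\sum_iD(P\partial_ih)+\delta^{-1/2}\norm{b^{1/2}\nabla_\perp h}_2$. For small $\delta$ there is a symmetric form $\cQ$ such that
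\[
\cQ(h,h)\asymp\norm{\nabla h}_2^2,\qquad\cQ(L^*h,h)\le-c\,\mathsf D(h)^2,\qquad|\cQ(g,h)|\le C\norm g_{H^1}\mathsf D(h).
\]
\end{lemma}

\begin{proof}
Let $Z_i=P\partial_ih=(\phi^i,\psi^i,\zeta^i)$ and $\bZ=(Z_1,\dots,Z_d)$. For $j\ge2$ let
\[
\Omega_j(h)=\partial_1h_j-\partial_j(h_1+\bu h_E)=\bt^{-1}(\psi^1_j-\psi^j_1).
\]
In this proof $Q_-$ and its weight $\omega$ are formed with a \emph{small} $k\le1$. Set
\[
\cQ(h,h)=\sum_iQ_-(Z_i,Z_i)+\sum_{j\ge2}\int\omega\,\Omega_j^2,\qquad N^2=\sum_i|Z_i^\flat|^2+\sum_{j\ge2}\Omega_j^2 .
\]
The first assertion is clear, and the third is proved like \eqref{pair}. For $j\ge2$ we have $|\psi^j_1|\le C(|\Omega_j|+|Z_1^\flat|)$, so
\begin{equation}\label{N}
\sum_{j\ge2}|Z_j|+|Z_1-\psi^1_1\mathbf r|\le CN .
\end{equation}

\step{Step 1. The gradient.}
Differentiating \eqref{adjoint} gives
\[
P\partial_iL^*h=\cP_-Z_i-\sA_1P'\partial_ih+\mathbf 1_{i=1}\sum_jP(A_j^T)'\partial_jh+O\bigl(b|\nabla\bZ^p|+\delta b|\bZ|\bigr).
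\]
The last term collects the viscous commutators, which do not involve $h_\rho$. Since $b\le C\delta b^{1/2}$, it contributes at most $C\delta\sum_iD(Z_i)^2$, and so do the cross terms of the two middle terms. In the weighted integral, the middle terms combine with the first term on the right of \eqref{model} to give $\int\omega H$, where $M=P^T\Sigma P$ and
\[
H=-\frac12\sum_i(MA_1^T)'\partial_ih\cdot\partial_ih+\sum_jM(A_j^T)'\partial_jh\cdot\partial_1h .
\]
Let $A_1^Tl=\lambda_+l$, normalized so that $Pl=\mathbf r+O(\delta)$. Since $MA_1^T=A_1M$, the vector $Ml$ is a right eigenvector of $A_1$, whence $l\cdot A_1'Ml=\lambda_+'\,l\cdot Ml$. If $\partial_1h=l$ and $\nabla_\perp h=0$, then by \eqref{prof2}
\[
H=\tfrac12\lambda_+'\,l\cdot Ml-\tfrac12\lambda_+\,l\cdot M'l\le-cb .
\]
The coefficients of $H$ are $O(b)$, so \eqref{N} yields $H\le-cb|\bZ|^2+CbN^2$ in general.

\step{Step 2. The vorticity.}
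With $i_0=(\bar E+\bar p)/\br$, the velocity part of $\bt^{-1}PL^*h$ is
\[
\bu(\partial_1\mathbf h+\bar u\,\partial_1h_E)+\nabla h_\rho+\bu\nabla h_1+i_0\nabla h_E+\br^{-1}\mathcal V .
\]
Taking the $(1,j)$ component of its curl, we find
\[
\Omega_j(L^*h)=\bu\partial_1\Omega_j+\mu\br^{-1}\Delta\Omega_j+O\bigl(b|\bZ|+b|\nabla\bZ^p|\bigr).
\]
Multiply by $\omega\Omega_j$ and integrate. Because $\bu<0$ and $\omega'<0$, the transport term gives at most $-(ck/\delta-C)\int\omega b\Omega_j^2$. The diffusion term gives at most $C\int\omega b\Omega_j^2$. The last term is handled by Young's inequality.

\step{Step 3. Choice of constants.}
Adding these bounds to \eqref{model} gives
\begin{multline*}
\cQ(L^*h,h)+c\norm{\nabla\bZ^p}_2^2+\frac\epsilon2\sum_i\norm{\nabla\phi^i}_{H^{-1}}^2\\
+\int\omega b\Bigl\{\Bigl(\frac{ck}\delta-C\Bigr)N^2+(c-Ck)|\bZ|^2\Bigr\}\le C\delta\sum_iD(Z_i)^2 .
\end{multline*}
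Fix $k$ small, then $\epsilon$, and then take $\delta$ small. By \eqref{N}, $|\nabla_\perp h|\le CN$, and the lemma follows.
\end{proof}

\begin{proposition}\label{res}
Let $\re\tau>0$ and $z=\delta^{-2}|\tau|+\delta^{-3/2}|\eta|$. Then $\tau-L_\eta$ is invertible, and $f=(\tau-L_\eta)^{-1}R$ satisfies
\begin{equation}\label{resolvent}
\min(1,z)\no f\le C\ns R,\qquad\no{f-\pi(f)\bU'}\le C\ns R\quad\text{if }z\le1 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. Invertibility.} At fixed $\eta$, the map $f\mapsto b^{1/2}f$ is compact from $L^2$ to $H^{-2}$. By \eqref{primal}, a compact perturbation of $L_\eta$ generates a semigroup of $Q$-contractions, so $\tau-L_\eta$ is Fredholm of index zero. Its adjoint is injective by Lemma \ref{HX}. Here and below, solutions with smooth right sides are smooth because $\bu\ne0$.

\step{Step 2. The adjoint problem.} Let $(\bar\tau-L_\eta^*)h=g$, with $g\in C_c^\infty$ and $\no g^*=1$. Put $n=\norm{b^{1/2}h}_2$ and $\ell(h)=\delta^{-1/2}\ip h{\bU'}$. Lemma \ref{HX} gives $\mathsf D(h)\le C\norm g_{H^1}\le C\delta$. Together with \eqref{hardy} and \eqref{dual}, this yields
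\begin{equation}\label{three}
\norm{b^{1/2}(h-h(0))}_2\le C,\qquad|\eta|\,n\le C\delta^{3/2},\qquad D(Ph)\le C(1+n).
\end{equation}
Let $Z_*=P(0)h(0)$. We have $\int b\asymp\delta$, the coefficients vary by $O(\delta)$, and $\ip h{\bU'}=-\int b\,\Sigma Ph\cdot(\mathbf r+O(\delta))$. Hence, with coefficients frozen at $x_1=0$,
\[
\delta^{1/2}|Z_*^\flat|\le C+C\delta^{1/2}n,\qquad\delta^{1/2}|\Sigma Z_*\cdot\mathbf r|\le C+C|\ell(h)|+C\delta n .
\]
The two left sides control $\delta^{1/2}|Z_*|$, and $n\le C+C\delta^{1/2}|Z_*|$. For small $\delta$ we conclude that
\begin{equation}\label{codim}
\ns h^*\le C(1+n)\le C(\no g^*+|\ell(h)|).
\end{equation}

\step{Step 3. The first bound.} By \eqref{three}, $\min(1,\delta^{-3/2}|\eta|)\ns h^*\le C$. If $|\eta|\le\delta^{3/2}$, pair the equation for $h$ with $\bU'$ and use \eqref{mode}:
\[
\delta^{1/2}|\tau||\ell(h)|\le C\delta^{5/2}+C\delta|\eta|\ns h^*\le C\delta^{5/2}.
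\]
With \eqref{codim}, this gives $\min(1,z)\ns h^*\le C$ in all cases. The first bound follows by duality.

\step{Step 4. The second bound.} Let $z\le1$. By \eqref{codim}, the adjoint resolvent has norm at most $C$ on the kernel of the functional $g\mapsto\ell(h)$. It is therefore the sum of an operator of norm at most $C$ and an operator of rank at most one. Taking adjoints and using Step 3, we can write
\[
(\tau-L_\eta)^{-1}R=\mathcal GR+\beta(R)y,\qquad\no{\mathcal GR}\le C\ns R,\quad|\beta(R)|\le Cz^{-1}\ns R,\quad\no y=1 .
\]
Apply this to $R_1=(\tau-L_\eta)\bU'$. By \eqref{mode}, $\ns{R_1}\le Cz\no{\bU'}$, so $\no{\bU'-\beta(R_1)y}\le Cz\no{\bU'}$. For small $z$ it follows that $y$ lies within $Cz$ of the line $\mathbb C\bU'$. Hence $f$ lies within $C\ns R$ of that line. For $z$ bounded below, the same is true by Step 3. The map $f\mapsto f-\pi(f)\bU'$ vanishes on the line, and is bounded for $\no\cdot$ by \eqref{pi} and \eqref{mode}.
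\end{proof}

\begin{proposition}\label{L1}
Every solution of \eqref{lin} on an interval $[s,t_1]$ satisfies, with norms over that interval,
\begin{equation}\label{linest}
\sup\cE_0+\norm{\cD_0}_{L^2}\le CB_0,\qquad B_0=\cE_0(s)+\norm G_{L^2H^1}+\norm R_{L^2_{\mathrm s}} .
\end{equation}
If the sources vanish, then at each fixed frequency
\begin{equation}\label{exp}
\cE_0(t)\le Ce^{-c\eta_*^2(t-s)}\cE_0(s),\qquad\eta_*=\min(1,|\eta|).
\end{equation}
\end{proposition}

\begin{proof}
Take $s=0$, extend the sources by zero, and fix $\eta\ne0$. We first remove the data by solving a dissipative problem, a device familiar from hyperbolic boundary problems. Let $X^0=e^{-t\delta^{1/2}|\eta|}X(0)$, and let
\[
v^0_t=(L-K_0b)v^0+\diver G+R+(\partial_t-L)(X^0\bU'),\qquad v^0(0)=v(0).
\]
The functions $\delta^{1/2}X^0_t$ and $\delta|\eta|X^0$ have $L^2$ norm at most $B_0$. So \eqref{primal}, \eqref{pair} and \eqref{mode} give $\norm{D(Tv^0)}_{L^2}\le CB_0$.

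Write $X=X^0+X^1$ and $v=v^0+f+X^1\bU'$. Then $f$ and $X^1$ vanish initially, and
\[
f_t-Lf=K_0bv^0,\qquad X^1_t+\delta^2X^1=-\delta^2(\chi\pi(f)+y),\qquad y=\chi\pi(v^0)+\delta^{-2}X^0_t .
\]
Here $\norm{bv^0}_{L^2_{\mathrm s}}+\delta^{5/2}\norm y_{L^2}\le CB_0$. By Proposition \ref{res}, the Laplace transforms extend holomorphically to $\re\tau>0$, with $\widehat X^1=-\delta^2(\tau+\delta^2)^{-1}(\chi\pi(\widehat f)+\widehat y)$. We claim that
\[
\no{\widehat f+\widehat X^1\bU'}+\delta|\eta||\widehat X^1|\le C\ns{b\widehat v^{\,0}}+C\delta^{5/2}|\widehat y| .
\]
For $z\ge1$ this follows from \eqref{resolvent}, \eqref{pi} and \eqref{mode}. For $z\le1$ use in addition
\[
\widehat f-\frac{\delta^2}{\tau+\delta^2}\pi(\widehat f)\bU'=\bigl(\widehat f-\pi(\widehat f)\bU'\bigr)+\frac\tau{\tau+\delta^2}\pi(\widehat f)\bU',\qquad\Bigl|\frac\tau{\tau+\delta^2}\Bigr|+\frac{|\eta|}{\delta^{3/2}}\le z .
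\]
The Paley--Wiener theorem now bounds $\no v+\delta|\eta||X|$ in $L^2(0,\infty)$ by $CB_0$. By \eqref{pi}, $\delta^{1/2}|X_t|\le C\no v$. We apply \eqref{primal}, \eqref{pair} and \eqref{mode} to the equation for $v$, and use
\[
\tfrac d{dt}\bigl(\delta^{3/2}|\eta||X|^2\bigr)\le2\,\delta^{1/2}|X_t|\cdot\delta|\eta||X| .
\]
This proves \eqref{linest} at fixed $\eta$, hence on $\R^d$.

Finally, $\cD_0\ge c\eta_*\cE_0$. Without sources, \eqref{linest} thus gives $t\cE_0(t)^2\le C\int_0^t\cE_0^2\le C\eta_*^{-2}\cE_0(0)^2$. So $\cE_0$ is halved in time $C\eta_*^{-2}$, and iteration gives \eqref{exp}, as in Datko's theorem \cite{da}.
\end{proof}

\begin{proposition}\label{L2}
Let $(v,X)$ solve \eqref{lin} on $[0,\infty)$ with $X(0)=0$, $v(0)=\diver g$ and $R=\partial_1\Gamma$. Put
\[
B_1=\norm g_{H^1}+\norm G_{L^1H^1}+\norm\Gamma_{L^2_{\mathrm s}}+\norm{\partial_1\Gamma}_{L^2_{\mathrm s}} .
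\]
Then $\sup\cE_0+\norm{\cE_0}_{L^2}+\delta^{3/2}\norm X_{L^2L^2}\le CB_1$.
\end{proposition}

\begin{proof}
By \eqref{linest} and Duhamel's formula, $\sup\cE_0+\norm{\cD_0}_{L^2}\le CB_1$. Let $f=v-X\bU'$. For a test function $y$, solve $-h_t=L^*h+y$ with $h=0$ for large $t$. Lemma \ref{HX} gives $\sup\norm{\nabla h}_2+\norm{\mathsf D(h)}_{L^2}\le C\norm y_{L^2H^1}$. Since $\ns{\partial_1h}^*\le C\mathsf D(h)$ and
\[
\int_0^\infty\ip fy\,dt=-\ip g{\nabla h(0)}-\int_0^\infty\bigl\{\ip G{\nabla h}+\ip\Gamma{\partial_1h}\bigr\}\,dt,
\]
we obtain
\begin{equation}\label{neg}
\norm f_{L^2H^{-1}}\le CB_1 .
\end{equation}
Now $X_t+\delta^2X=-\delta^2\chi\pi(f)$, so \eqref{pi} bounds $\delta^{3/2}\norm X_{L^2L^2}$. It remains to note that $\cE_0\le C(\norm f_{H^{-1}}+\delta^{3/2}\norm X_2+\cD_0)$.
\end{proof}

We return to the nonlinear problem, under the a priori assumption
\begin{equation}\label{apriori}
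\cE_2\le\varepsilon_1
\end{equation}
with $\varepsilon_1$ small. By \eqref{pi}, $\norm{X_t}_2\le C\delta^{1/2}\cE_0$. The Cauchy--Schwarz inequality in $\eta$ then gives
\begin{equation}\label{bern}
\norm{\partial X}_2+\norm{\partial X}_\infty\le C\cE_0,\qquad\norm{\partial\Xl}_\infty\le C\delta\norm{\partial X}_2\le C\cD_0,\qquad\norm{\Xh}_\infty\le C\delta^{-4/5}\cE_0 .
\end{equation}
The last bound uses $\int_{\delta^2}^{\delta^{3/2}}d\eta/\eta\le|\log\delta|$. The same bounds hold for all transverse derivatives. In particular $\delta|\Xh|\le1$, so $b(x_1-s\Xh)\asymp b(x_1)$ for $|s|\le1$.

From now on let $Z=V(t,x_1+X,x_\perp)-\bar V(x_1)$, and for $m=2,3$ let
\[
\cD_m=\cD_0+\norm{\nabla Z}_{H^{m-1}}+\norm{\nabla^{m+1}Z^p}_2 .
\]
By \eqref{bern} and Moser's inequalities, the $H^n$ norms of $w$, $v$ and $Z$ are equivalent for $n\le3$. So are the $H^{n-1}$ norms of their gradients for $1\le n\le3$, up to an error $C\cD_0$.

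\begin{lemma}\label{NL}
Under \eqref{apriori}, the terms \eqref{G} satisfy
\begin{gather}
\norm G_{H^1}+\ns{\partial_1\Gamma}\le C\cE_2\min(\cE_2,\cD_2),\qquad\ns\Gamma\le C\norm{\Xh}_\infty\cD_0,\label{nl1}\\
\int\bigl(\norm G_{H^1}+\ns\Gamma+\ns{\partial_1\Gamma}\bigr)\,dx_\perp\le C'\cE_2^2 .\label{nl2}
\end{gather}
In \eqref{nl2} the norms are taken in $x_1$ only. The constant $C'$ may depend on $\delta$ if $d=2$, but not if $d=3$.
\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{prof1}, $G$ is a sum of products of the four types
\[
v\,(v,\nabla v),\qquad\partial\Xl\,(v,\nabla v,b\nabla_\perp X),\qquad\nabla_\perp X\,(bv),\qquad b\Xh\,(v,\nabla v,X_t,\delta\nabla_\perp X).
\]
Their coefficients are bounded and have gradients $O(1+|\nabla v|)$, so they are bounded multipliers on $H^1$. Let $y=\cD_0+\norm{\nabla v}_{H^1}\le C\min(\cE_2,\cD_2)$. For the first type, in both dimensions,
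\[
\norm v_4^2\le C\norm v_{H^1}\norm{\nabla v}_2,\qquad\norm{v\nabla v}_{H^1}\le C\norm v_{H^2}\norm{\nabla v}_{H^1}.
\]
By \eqref{bern}, the other three types have $H^1$ norm at most $C\cD_0\cE_2$, $C\cE_0y$ and $C\delta^{1/5}\cE_0y$, respectively.

The vector $\Gamma$ has only transverse momentum components, and $|\Gamma|+\delta^{-1}|\partial_1\Gamma|\le Cb|\Xh||\nabla_\perp X|$. Hence $\ns\Gamma+\delta^{-1}\ns{\partial_1\Gamma}\le C\norm{\Xh}_\infty\delta\norm{\nabla_\perp X}_2$, which completes the proof of \eqref{nl1}.

Since $v$, $\partial X$ and $b\Xh$ are bounded, the integrand in \eqref{nl2} is at most
\[
C\bigl(\norm v_{H^1(\R)}+\norm{\nabla v}_{H^1(\R)}+|\partial X|+|\partial\Xl|+|\Xh|\bigr)^2 .
\]
We integrate this, recalling that $\Xh=0$ if $d=3$ and $\norm{\Xh}_2\le C\delta^{-7/4}\cE_0$ if $d=2$.
\end{proof}

\begin{lemma}\label{top}
Under \eqref{apriori} there is, for $m=2,3$, a functional $\mathcal H_m\asymp\norm{\nabla^mZ}_2^2$ with
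\[
\tfrac d{dt}\mathcal H_m+c\cD_m^2\le C\min(\cD_0,\cE_0)^2+C\cD_2^2\mathcal H_m .
\]
\end{lemma}

\begin{proof}
In the fully shifted coordinates, the equations for $V$ take the form
\[
Z_t=TLT^{-1}Z-(\mathbf a\cdot\nabla\phi,0,0)+(r_\phi,r^p),
\]
where
\[
\mathbf a=\psi-(X_t+\psi_\perp\cdot\nabla_\perp X)e_1,\qquad r_\phi=(X_t+\psi_\perp\cdot\nabla_\perp X)\br'/\br+\nabla_\perp X\cdot\partial_1\psi_\perp .
\]
The term $r^p$ is a sum of products of the types
\[
(\partial X,\nabla_\perp^2X)\,(b,\nabla Z,\nabla^2Z^p),\qquad Z\,(bZ,\nabla Z,\nabla^2Z^p),\qquad\nabla\psi\,\nabla\psi,
\]
with smooth bounded coefficients depending on $(x_1,Z,\nabla_\perp X)$. Functions in $H^2$ are multipliers on $H^1$ and $H^2$, and $\norm{\nabla\psi\nabla\psi}_{H^{m-1}}\le C\norm{\nabla\psi}_{H^1}\norm{\nabla\psi}_{H^m}$. With \eqref{bern} we get
\[
\norm{r_\phi}_{H^m}+\norm{r^p}_{H^{m-1}}+\norm{\mathbf a\cdot\nabla\phi}_{H^{m-1}}\le C\cD_0+C\cE_2\cD_m .
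\]

Let $Z_\alpha=\partial^\alpha Z$ for $|\alpha|=m$. Then $\partial^\alpha(TLT^{-1}Z)-\cP_+Z_\alpha$ satisfies \eqref{adm} for this family, up to a term of $L^2$ norm $C(\cD_0+\norm{\nabla Z}_{H^{m-2}})$. Choose $Q_+$ by Lemma \ref{basic}(b) and set $\mathcal H_m=\sum Q_+(Z_\alpha,Z_\alpha)$.

In the weighted integral we integrate by parts once in the terms containing $\partial^\alpha r^p$ and $\mathbf a\cdot\nabla\partial^\alpha\phi$. Up to $C\cE_2\cD_m^2$, the transport term and its commutator then contribute at most $C\cD_m$ times
\[
\norm{\nabla\psi}_\infty\norm{\nabla^m\phi}_2+\norm{\nabla^2\psi}_4\norm{\nabla^{m-1}\phi}_4+\norm{\nabla^m\psi}_4\norm{\nabla\phi}_4\le C\cD_2\mathcal H_m^{1/2}+C\cE_2\cD_m .
\]
Using \eqref{cross} for the cross terms, we arrive at
\[
\tfrac d{dt}\mathcal H_m+c\sum D(Z_\alpha)^2\le C\norm{\nabla^mZ^p}_2^2+C\bigl(\cD_0+\norm{\nabla Z}_{H^{m-2}}+\cE_2\cD_m+\cD_2\mathcal H_m^{1/2}\bigr)\cD_m .
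\]
Moreover $\cD_m\le C(\sum D(Z_\alpha)+\cD_0+\norm{\nabla Z}_{H^{m-2}})$. By interpolation, $\norm{\nabla^mZ^p}_2+\norm{\nabla Z}_{H^{m-2}}$ is at most a small multiple of $\cD_m$ plus $C(\norm{\nabla v}_2+\cD_0)$. In turn, $\norm{\nabla v}_2$ is at most a small multiple of $\cD_m$ plus $C\norm{\nabla v}_{H^{-1}}\le C\min(\cD_0,\cE_0)$. Since $\cD_0\le C(\cE_0+\norm{\nabla v}_2)$, the lemma follows for small $\varepsilon_1$.
\end{proof}

\section{Global existence and time decay}\label{decay}

\begin{proposition}\label{closed}
If \eqref{apriori} holds on $[0,t]$, then for $0\le s\le t$ and $m=2,3$,
\begin{equation}\label{mono}
\sup_{[s,t]}\cE_m+\norm{\cD_m}_{L^2(s,t)}\le C\cE_m(s),\qquad\cE_m(t)\le Ce^{-c(t-s)}\cE_m(s)+C\sup_{[s,t]}\cE_0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $\cE_m^2\asymp\cE_0^2+\mathcal H_m$. Proposition \ref{L1} and Lemmas \ref{NL} and \ref{top} give
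\[
\sup_{[s,t]}\cE_2+\norm{\cD_2}_{L^2(s,t)}\le C\cE_2(s)+C\varepsilon_1\norm{\cD_2}_{L^2(s,t)},
\]
and the last term is absorbed. Thus $\int\cD_2^2\le C$. The remaining bounds follow from Lemma \ref{top}, Gronwall's inequality and $\mathcal H_m\le C\cD_m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: existence and convergence]
If $f_0\in H^3$ and $\varepsilon_0$ is small compared with $\varepsilon_1$, then \eqref{mono} propagates \eqref{apriori}. Since $\norm{X(t)}_2\le Ct$ and
\begin{equation}\label{bent}
\norm{\bU(x_1-X)-\bU}_{H^m}\le C\delta^{3/2}\norm X_2,
\end{equation}
the solution is global. For $f_0\in H^2$, approximate by $H^3$ data and pass to the limit using \eqref{diff} and \eqref{mono}. Continuity in time with values in $H^2$ follows from linear transport and parabolic theory, and Proposition \ref{closed} applies to the limit. This proves \eqref{global}, and \eqref{diff} gives uniqueness.

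By \eqref{exp} and dominated convergence, $\cE_0\to0$ for every solution of \eqref{lin} without sources. Restarting at time $s$ and using \eqref{linest} and \eqref{nl1}, we get $\limsup_{t\to\infty}\cE_0\le C\norm{\cD_2}_{L^2(s,\infty)}$ for every $s$. So $\cE_0\to0$, and $\cE_m\to0$ by \eqref{mono}. For $d=3$ we have $\int_{|\eta|\le\delta^{3/2}}|\eta|^{-1}d\eta=C\delta^{3/2}$, whence $\norm X_\infty\le C\cE_0$ and $\norm{U-\bU}_\infty\le C\cE_2$.
\end{proof}

For the rates, put $\cM(t)=\cE_0(t)+\delta(1+t)^{-1/4}\norm{X(t)}_2$.

\begin{lemma}\label{atom}
In the setting of Proposition \ref{L2},
\begin{equation}\label{atom1}
\cE_0(t)\le CB_0,\qquad\delta\norm{X(t)}_2\le C(B_0B_1)^{1/2}.
\end{equation}
If the sources vanish after time $t/2$, then
\begin{equation}\label{atom2}
\cM(t)\le C(1+t)^{-1/2}B_1(t),
\end{equation}
where $B_1(t)$ is $B_1$ computed after applying the Fourier multiplier $e^{-ct\eta_*^2}$ to $g$, $G$ and $\Gamma$.
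\end{lemma}

\begin{proof}
Integrating $\frac d{dt}\norm X_2^2$ from $t$ to $\infty$ gives $\delta^2\norm{X(t)}_2^2\le CB_1\norm{\cD_0}_{L^2(t,\infty)}$, which proves \eqref{atom1}. For \eqref{atom2} fix $\eta$. Averaging \eqref{exp} over $s\in[t/2,3t/4]$ and using Proposition \ref{L2}, we get $\cE_0(t)\le C(1+t)^{-1/2}e^{-ct\eta_*^2}B_1$. Also $\norm{\cD_0}_{L^2(t,\infty)}\le C\cE_0(t)$, which bounds $X(t)$. Now take the $L^2$ norm in $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: decay]
Let $I_n=[2^n-1,2^{n+1}-1]$. Write $(v,X)$ as the sum of the solution $(v_{\rm lin},X_{\rm lin})$ of \eqref{lin} with data $(f_0,0)$ and no sources, and the solutions $(v_n,X_n)$ with zero data and the sources \eqref{G} restricted to $I_n$.

\step{Step 1. The linear part.} Fix $t$ and let $r=(1+t)^{-1/2}$. The part of $f_0$ with $|\xi|\sim q\le r$ has $B_0\le CAq^\sigma$ and $B_1\le CAq^{\sigma-1}$. Sum \eqref{atom1} over dyadic $q\le r$. These frequencies contribute at most $C_\sigma Ar^\sigma$ to $\cE_0(t)$, and also to $\cM(t)$ if $\sigma>1/2$.

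By \eqref{atom2}, the remaining frequencies contribute at most $C_\sigma Ar^\sigma$ to $\cM(t)$, provided that
\[
\norm{\mathbf 1_{|\xi|\ge r}e^{-ct\eta_*^2}(1+|\xi|^{-1})\widehat f_0}_2\le C_\sigma Ar^{\sigma-1}.
\]
This is immediate for $Y_\sigma=\dot H^{-\sigma}$. For $Y_\sigma=L^p$, the region $|\xi|\le1$ is handled by the H\"older and Hausdorff--Young inequalities, since
\[
\norm{\mathbf 1_{|\xi|\ge r}e^{-c|\eta|^2/r^2}|\xi|^{-1}}_{d/\sigma}=C_\sigma r^{\sigma-1}.
\]
The region $|\xi|\ge1$ needs attention only if $d=3$ and $1<\sigma\le3/2$. Its part with $|\xi|\le r^{-1/2}$ and $|\eta|\le1$ gives $CAr^{\sigma/2}$ by the same inequalities. The rest gives $CAr^{1/2}$ because $f_0\in H^1$. Both are at most $CAr^{\sigma-1}$.

\step{Step 2. The dyadic pieces.} Put $a_n=\cE_2(2^n-1)\le C\varepsilon_0$ and $\alpha_n=a_n(a_n+\varepsilon_02^{-n/4})$. For $d=2$, Bernstein's inequality gives $\norm{\Xh(t)}_\infty\le C\delta^{5/4}\varepsilon_0t$. Using this for $t\le\delta^{-8/5}$ and \eqref{bern} afterwards, we find
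\[
\norm{\Xh(t)}_\infty\le C(1+t)^{1/2}\cE_0(t)+C\varepsilon_0(1+t)^{1/4}.
\]
By \eqref{nl1} and \eqref{mono}, the piece $(v_n,X_n)$ therefore has $B_0\le C\alpha_n$ and $B_1\le C2^{n/2}\alpha_n$. Let $\cM_n$ be the function $\cM$ for this piece. For $t\in I_N$, Lemma \ref{atom} gives
\[
\cM_n(t)\le C2^{-(N-n)/2}\alpha_n\qquad(n\le N).
\]
Using \eqref{nl2} for $|\eta|\le1$ in \eqref{atom2}, we also get, with $C'$ as there,
\begin{equation}\label{better}
\cM_n(t)\le C'2^{n-(d+1)N/4}a_n^2\qquad(n\le N-2).
\end{equation}
Hence, with $C$ independent of $\delta$ in both dimensions,
\begin{equation}\label{sum}
\sum_n\cM_n(t)\le CS_N,\qquad S_N=\sum_{n\le N}2^{-(d-1)(N-n)/2}\alpha_n .
\end{equation}

\step{Step 3. Induction.} Let $\cE_{\rm lin}$ be $\cE_0$ for the linear part. By \eqref{mono} and \eqref{sum},
\begin{equation}\label{rec}
a_{N+1}\le Ce^{-c2^N}a_0+C\sup_{I_N}\cE_{\rm lin}+CS_N .
\end{equation}
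By Step 1, the first two terms are at most $C_\sigma A2^{-N\sigma/2}$. Suppose that $a_n\le A_*2^{-n\sigma/2}$ for $n\le N$. If $\sigma\le1/2$, then $\alpha_n\le C\varepsilon_0a_n$ gives $S_N\le C\varepsilon_0A_*2^{-N\sigma/2}$. If $\sigma>1/2$, the same bound holds because $\sigma\le d-1$ and
\[
2^{N\sigma/2}S_N\le\sum_n\bigl\{\min(C\varepsilon_0^22^{n\sigma/2},A_*^22^{-n\sigma/2})+\varepsilon_0A_*2^{-n/4}\bigr\}\le C\varepsilon_0A_* .
\]
These constants are independent of $\sigma$ and $\delta$. For small $\varepsilon_0$ the induction closes with $A_*=C_\sigma A$. By \eqref{mono} this proves \eqref{rate1} for $m=2$, and then for $m=3$. If $\sigma>1/2$, Step 1 and \eqref{sum} give $\cM(t)\le C_\sigma A(1+t)^{-\sigma/2}$, and \eqref{bent} yields \eqref{rate2}.
\end{proof}

We record that the nonlinear part decays strictly faster: for some $\vartheta=\vartheta(\sigma,d)\in(0,1/4)$,
\begin{equation}\label{faster}
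\textstyle\sum_n\cM_n(t)=O(t^{-\sigma/2-\vartheta}).
\end{equation}
This follows from \eqref{sum} and \eqref{rate1} if $\sigma<d-1$. If $d=2$ and $\sigma=1$, use \eqref{better} for $n\le N-2$.

\section{Optimality and the unbounded front}\label{optimal}

In this section the shock is fixed and constants may depend on it. Let $A_{j,\pm}$ be the limits of $A_j$. The upstream entropy mode $r_+=(1,u_{1,+}e_1,u_{1,+}^2/2)$ satisfies $A_{1,+}r_+=u_{1,+}r_+$, and $A_{j,+}r_+=0$ for $j\ge2$. Fix a real $\varphi\in C_c^\infty(1,2)$ with $\int\varphi=0$ and $\norm\varphi_2=1$. For $q>0$ and $t_0\ge0$ put
\[
\varphi_a(t,x_1)=q^{1/2}\varphi\bigl(q(t-t_0-x_1/a)\bigr),\qquad\Psi=\varphi_{u_{1,+}}r_+ .
\]
The packet $\Psi$ reaches the shock shortly after time $t_0$. Let $v_1$ denote the normal momentum component of $v$.

\begin{lemma}\label{packet}
There is $\epsilon_1>0$ with the following property. Let $q\le\epsilon_1$, $|\eta|\le\epsilon_1q$ and $t_0\le\epsilon_1q^{-2}$. Then the solution of \eqref{lin} at frequency $\eta$, with data $(\Psi(0),0)$ and no sources, satisfies
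\[
\norm{v_1(t_0)}_2\ge c,\qquad\int_I|X|^2dt\ge cq^{-2},\qquad I=[t_0,t_0+2/q].
\]
\end{lemma}

\begin{proof}
For $t\le t_0$, $\Psi$ is supported in $x_1\ge c/q$. Hence $(\partial_t-L)\Psi=\sum_j\partial_j(\cF_j-A_{j,+})\Psi$ is the divergence of a term of $H^1$ norm $O(q)$. Also $\pi(\Psi)$ and $\pi(\Psi)_t$ are $O(q)$. Proposition \ref{L1}, applied to $(v-\Psi+\pi(\Psi)\bU',X)$, gives
\[
\norm{v(t_0)-\Psi(t_0)}_2\le Cq(1+t_0^{1/2})\le C\epsilon_1^{1/2}.
\]
This proves the first claim.

Let $c_-=\sqrt{\gamma\theta_-}$, and let $l_-$ be the left eigenvector $dp+\rho_-c_-du_1$ of $A_{1,-}$, with eigenvalue $a_-=\lambda_+(U_-)>0$. A direct computation gives
\[
l_-\cdot r_+=[u_1]\bigl(c_-+\tfrac{\gamma-1}2[u_1]\bigr).
\]
This is nonzero, because $\rho_-/\rho_+<\frac{\gamma+1}{\gamma-1}$ implies $\frac{\gamma-1}2|[u_1]|<|u_{1,-}|<c_-$. Decompose $l_-=\sum_al_a$ with $A_{1,+}^Tl_a=al_a$. All these eigenvalues $a$ are negative. Define
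\[
h=\varphi_{a_-}l_-\quad(x_1<0),\qquad h=\textstyle\sum_a\varphi_al_a\quad(x_1>0).
\]
This function is Lipschitz, solves $h_t+A_{1,\pm}^T\partial_1h=0$ for $\pm x_1>0$, and vanishes at time $t_0+2/q$. Testing \eqref{lin} with it gives
\[
-\ip vh(t_0)=\int_I\Bigl\{\ip{(\cF_1-A_{1,\pm})v}{\partial_1h}-\sum_{j\ge2}i\eta_j\ip{\cF_jv}h+X_t\ip{\bU'}h-X\ip{L_\eta\bU'}h\Bigr\}dt .
\]
The left side equals $-|u_{1,+}|\,l_-\cdot r_++O(\epsilon_1^{1/2})$.

On the right we use $\sup\cE_0+\norm{\cD_0}_{L^2}\le C$, $\norm h_2\le C$ and $\norm{\partial_1h}_2\le Cq$. By \eqref{prof1}, $\norm{(\cF_1-A_{1,\pm})v}_2\le C\cD_0$, so the first term is $O(q^{1/2})$. The second is $O(\epsilon_1)$. In the third, $\ip{\bU'}h=[U]\cdot h(t,0)+O(q^{3/2})$, and $h(t,0)$ vanishes at both ends of $I$. After an integration by parts in $t$, that term is at most $Cq+Cq\norm X_{L^2(I)}$. The fourth is at most $Cq\norm X_{L^2(I)}$. For small $\epsilon_1$ the second claim follows.
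\end{proof}

If $d=2$, splitting the frequencies at $|\eta|=(1+t)^{-2}$ shows that every solution of \eqref{lin} with $X(0)=0$ satisfies
\begin{equation}\label{log}
\norm{X(t)}_\infty\le C(1+t)^{-1/2}\norm{\cD_0}_{L^2(0,t)}+C\log^{1/2}(2+t)\,\cE_0(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $\Theta\ne0$ be a real Schwartz function with spectrum in $|\eta|\le\epsilon_1$. Take $t_0=\epsilon_1q^{-2}$ and $f_0=q^{\sigma+(d-1)/2}\Psi(0,x_1)\Theta(qx_\perp)$. By scaling, these data are bounded in $H^3\cap Y_\sigma$ as $q\to0$. Lemma \ref{packet} gives
\[
\norm{v_{{\rm lin},1}(t_0)}_2\ge ct_0^{-\sigma/2},\qquad\sup_I\norm{X_{\rm lin}}_2\ge ct_0^{1/4-\sigma/2}.
\]
We may enlarge $r$ so that $r(t)\ge(1+t)^{-\vartheta}$. By the uniform boundedness principle, a residual set of $f_0\in H^3\cap Y_\sigma$ satisfies
\[
\limsup_{t\to\infty}\frac{\norm{v_{{\rm lin},1}}_2}{r(t)\,t^{-\sigma/2}}=\limsup_{t\to\infty}\frac{\norm{X_{\rm lin}}_2}{r(t)\,t^{1/4-\sigma/2}}=\infty .
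\]
Take a small multiple of such a datum. By \eqref{faster}, the same relations hold for the nonlinear pair $(v,X)$. We have $\norm{v_1}_2=\norm{\rho u_1-j_0}_2$. Moreover $\norm X_\infty\to0$, by Theorem \ref{main} if $d=3$ and by \eqref{log} and \eqref{rate1} if $d=2$. So $\norm{U-\bU}_2\ge c\norm X_2-O(t^{-\sigma/2})$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
\textbf{Step 1. Linear growth.} Let $\Lambda(t,\eta)$ be the norm of the functional $f_0\mapsto X_{\rm lin}(t)$ on $H^2$ at frequency $\eta$. The squared norm of $f_0\mapsto X_{\rm lin}(t,0)$ on $H^2(\R^2)$ is a constant multiple of $\int\Lambda^2d\eta$.

Let $t_*$ be large, let $q=|\eta|/\epsilon_1$, and suppose $2/t_*\le q\le(\epsilon_1/t_*)^{1/2}$. Then $[0,t_*]$ contains at least $qt_*/4$ nonoverlapping intervals of length $2/q$, and Lemma \ref{packet} applies to each. Thus $\int_0^{t_*}\Lambda^2dt\ge ct_*/|\eta|$, and
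\[
\frac1{t_*}\int_0^{t_*}\!\!\int\Lambda^2\,d\eta\,dt\ge c\log t_* .
\]
Consequently there are $t_n\to\infty$ and unit vectors $g_n\in H^2$ whose linear fronts satisfy $|X_{\rm lin}(t_n,0)|\ge c_0\log^{1/2}t_n$.

\step{Step 2. Category.} By \eqref{diff} and \eqref{shift}, $X(t,0)$ depends continuously on $f_0$. So the sets $\{f_0:\sup_t|X(t,0)|\le J\}$, $J\in\mathbb N$, are relatively closed in the ball. Suppose one of them has an interior point $f_*$. By density we may take $f_*\in\dot H^{-1}$. Consider the data $f_*+\epsilon g_n$ with $\epsilon$ small.

For these data $\cE_{\rm lin}\le C\epsilon+C(f_*)(1+t)^{-1/2}$. Induction in \eqref{rec} gives $a_N\le C\epsilon+C(f_*)2^{-N/4}$. Hence $\cE_2(s)\le C\epsilon$ at some time $s$ independent of $n$. Split $X$ into three parts:
\begin{itemize}
\item the linear front of $\epsilon g_n$;
\item the front produced by $f_*$ and by the sources on $[0,s]$, which is bounded uniformly in $n$ and $t$ by \eqref{atom1} and Bernstein's inequality;
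\item the front produced by the sources on $[s,\infty)$, which has $B_0\le C\epsilon^2$ by \eqref{nl1} and \eqref{mono}.
\end{itemize}
Applying \eqref{log} to the third part, we obtain
\[
|X(t_n,0)|\ge(c_0\epsilon-C\epsilon^2)\log^{1/2}t_n-C(\epsilon,f_*).
\]
For small $\epsilon$ this tends to infinity, a contradiction.

So $X(t,0)$ is unbounded for a residual set of data. Choose times along which it tends to $+\infty$ or to $-\infty$. Since $\norm w_\infty+\norm{\nabla_\perp X}_\infty\to0$, the solution $U=\bU(x_1-X)+w$ tends locally uniformly to $U_-$ or $U_+$ along these times.
\end{proof}

\section{Shocks of arbitrary amplitude}\label{amplitude}

Fix a profile of any amplitude. It converges exponentially to its end states \cite{gi}. So \eqref{prof1} and \eqref{flux} hold with $\delta=1$ and $b=1/\cosh(\beta x_1)$, for small $\beta>0$. With this convention $\Xh=0$ and $\Gamma=0$. Smallness of the shock was used only in Lemma \ref{HX}, Proposition \ref{res} and \eqref{neg}, and the lemma served only to prove the other two. We now derive those two from spectral stability.

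Let $\cF_1^0$ be $\cF_1$ without its transverse derivatives, and write $Z=Tf$ again. The first component of $\cF_1^0f=\Phi$ determines $\phi$ from $\Phi$ and $\psi_1$. The other components take the form
\begin{equation}\label{ode}
(Z^p)'=\mathsf B(x_1)Z^p+\mathsf C(x_1)\Phi .
\end{equation}
Here $\mathsf B$ consists of the linearized profile system and of the entry $j_0/\mu<0$ for each component of $\psi_\perp$. At the end states the profile system has Jacobian determinant $j_0^2c_v(\nu\kappa)^{-1}(1-\gamma\theta/u_1^2)$, and its trace is negative at $U_+$. So $\mathsf B(+\infty)$ is stable, while $\mathsf B(-\infty)$ is hyperbolic with one unstable direction. It follows that $\partial_1-\mathsf B$ is onto $L^2$ and $L^\infty$, also with small exponential weights, and that its kernel is spanned by $(T\bU')^p$.

In the unknown $Y=(\Phi,Z^p)$ with $\Phi=\cF_1f$, the resolvent equation becomes
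\[
Y'=\mathbb A(x_1,\tau,\eta)Y+(R,0).
\]
For bounded $z=|\tau|+|\eta|$, it consists of $\Phi'=R+O(z)Y$ and of \eqref{ode} with an error $O(z)Y$. For $\re\tau\ge0$ and $z\ne0$, let $E^\pm$ be the spaces of values at $0$ of homogeneous solutions that decay at $\pm\infty$. Their dimensions are $d+1$ and $d+2$, respectively. Let $\operatorname{Ev}=|\det(E^+,E^-)|$, computed in orthonormal bases. We use the following known facts.
\begin{itemize}
\item $\operatorname{Ev}$ is continuous on this set and vanishes exactly at eigenvalues \cite{z,gmwz}.
\item If the profile is a transversal connection and the inviscid shock satisfies the uniform Lopatinski condition, then $\operatorname{Ev}\ge cz$ for small $z$ \cite{zs,z,gmwz}.
\item Every Lax shock of an ideal polytropic gas satisfies the uniform Lopatinski condition \cite{ma}.
\end{itemize}
Our profile is transversal because $U_+$ is an attracting rest point. So spectral stability implies $\operatorname{Ev}\ge cz$ on bounded sets.

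\begin{proof}[Proof of Theorem \ref{large}]
\textbf{Step 1. Large frequencies.} For $\re\tau>0$ the operator $\tau-L_\eta$ has index zero as before, so it is invertible. By \eqref{primal} and \eqref{pair}, $\norm{b^{1/2}f}_2\le C(\no f+\ns R)$. The equation and the definition of $\no\cdot$ give $z\no f\le C(\norm{b^{1/2}f}_2+\ns R)$. This proves \eqref{resolvent} for large $z$.

\step{Step 2. Bounded frequencies.} By compactness it suffices to work near one point $(\tau_0,\eta_0)$ with $\re\tau_0\ge0$. Choose a small $\beta'\in(0,\beta/2)$ such that neither limit of $\mathbb A(\cdot,\tau_0,\eta_0)$ has an eigenvalue of real part $\pm\beta'$. Then $\mathbb A\pm\beta'$ have exponential dichotomies on both half-lines, uniformly near that point \cite{co}.

Normalize $\ns R=1$. On each half-line there is then a particular solution of size $Ce^{-\beta'|x_1|}$, and decaying homogeneous solutions are bounded by $Ce^{\beta'|x_1|}$ times their value at $0$. Matching at $0$ by Cramer's rule gives $|Y|\le Cz^{-1}e^{\beta'|x_1|}$. This is the first bound in \eqref{resolvent}.

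Near the origin, exactly $d+1$ eigenvalues of $\mathbb A(+\infty)$ have real part below $-\beta'$. So $E^+$ is the stable space of $\mathbb A+\beta'$, and $|Y|\le Cz^{-1}e^{-\beta'x_1}$ on all of $\R$. Integrating $\Phi'=R+O(z)Y$ from $+\infty$ gives $|\Phi|\le Ce^{-\beta'x_1}$, and then $|(\partial_1-\mathsf B)Z^p|\le Ce^{-\beta'x_1}$. Hence $f$ differs from a multiple of $\bU'$ by $O(e^{-\beta'x_1})$, which gives the second bound. Propositions \ref{res} and \ref{L1} therefore hold.

\step{Step 3. Proof of \eqref{neg}.} By Duhamel's formula we may take $G=0$, and by density we may take $g$ smooth. For smooth $y$, write $e^{tL}y=v-X\bU'$ with $X(0)=0$. Proposition \ref{L1} and \eqref{LX} give
\[
\norm{e^{tL}\nabla_\perp y}_{L^2H^{-1}}+\norm{e^{tL}Ly}_{L^2H^{-1}}\le C\norm{\cD_0}_{L^2}\le C\norm y_2 .
\]
By \eqref{ode} we can solve $\cF_1^0y=-g_1$ with $\norm y_{H^1}\le C\norm g_{H^1}$. Then $\diver g=Ly+\sum_{j\ge2}\partial_j\tilde g_j$ with $\norm{\tilde g_j}_2\le C\norm g_{H^1}$, and \eqref{neg} follows. The rest of Sections \ref{energy}--\ref{optimal} applies unchanged.

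\step{Step 4. The converse.} Since $\br\bar u$ is constant, \eqref{global} implies
\[
\int_0^\infty\bigl(\norm{\nabla(\rho u)}_2^2+\norm{\nabla_\perp U}_2^2\bigr)dt\le C\norm{f_0}_{H^m}^2 .
\]
Replace a smooth $f_0$ by $\epsilon f_0$ and let $\epsilon\to0$. By weak lower semicontinuity the same bound holds for $e^{tL}f_0$. Concentrating the transverse spectrum of $f_0$ and using Fatou's lemma, we obtain it for each $e^{tL_\eta}$.

Let $f$ be an eigenfunction with $\re\tau\ge0$. The bound forces $\eta=0$ and forces the momentum of $f$ to vanish. If $\tau\ne0$, the mass equation then gives $\phi=0$, so $\psi=0$. The momentum equation gives $(\br\zeta)'=0$, so $f=0$. Thus the profile is spectrally stable.
\end{proof}

\end{document}
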